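\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\opp}{\operatorname{op}}
\newcommand{\LTensor}{\stackrel{\operatorname{L}}{\otimes}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
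\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Tests for recollement]
{Countable and finite tests for recollement of Differential Graded Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen characterized the pairs of DG modules which decompose the
derived category of a Differential Graded Algebra into a recollement of
two other such categories. His criterion asks two Hom functors to
respect all coproducts in certain large categories.

This paper shows that countable coproducts suffice over every algebra,
and that coproducts of finitely built objects suffice over every
algebra of cardinality less than $\aleph_\omega$. The bound
$\aleph_\omega$ is optimal.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

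\noindent
Let $R$ be a Differential Graded Algebra (DGA) with left DG modules $B$
and $C$. One would like to know if there are DGAs $S$ and $T$ and a
recollement, in the sense of \cite{BBD}, of derived categories
\begin{equation}
\label{equ:rec}
\vcenter{\xymatrix{
\D(S) \ar[rr]^{i_*} & &
\D(R) \ar[rr]^{j^*} \ar@/_1.5pc/[ll]_{i^*} \ar@/^1.5pc/[ll]^{i^!} & &
\D(T) \ar@/_1.5pc/[ll]_{j_!} \ar@/^1.5pc/[ll]^{j_*}
}}
\end{equation}
with $i_*(S)\cong B$ and $j_!(T)\cong C$. By \cite[thm.\ 3.4]{Jor},
this happens precisely if
\begin{equation}
\label{equ:orth}
B\in C^\perp \quad\text{and}\quad B^\perp\cap C^\perp=0,
\end{equation}
the object $C$ is compact, and $B$ is self-compact, that is, compact in
the localizing subcategory $\langle B\rangle$ which it generates.

The last two conditions involve families of arbitrary size, whose
members can be built by arbitrarily long transfinite processes. How
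many of these families are really needed?

The main result, theorem \ref{thm:main}, gives three answers. In the
presence of \eqref{equ:orth}, each is necessary and sufficient for the
recollement, over every DGA. Informally, they are as follows.

\begin{itemize}
\item Countable families in $\langle B\rangle$ and $\langle C\rangle$
are enough. Moreover, one only has to check that morphisms to their
coproducts have finitely many non-zero components.

\item Families of objects finitely built from $B$ or from $C$ are
enough, if long composites of phantom morphisms act as zero.

\item For the self-compactness of $B$, families of suspensions of $B$
are enough, if $B$ is compact over its endomorphism DGA and long
composites of ghost morphisms act as zero.
\end{itemize}

The condition on phantoms is automatic if $|\HH(R)|<\aleph_\omega$. It
is also automatic for artinian rings and for rings of finite global
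dimension, whatever their size. When $\HH(R)$ is countable, the two
compactness conditions can even be replaced by the countability of some
abelian groups (theorem \ref{thm:countable}).

It would be best if the side conditions could be dropped, but they
cannot. Families of suspensions are insufficient already over $\BZ$
(example \ref{exa:Z}). Families of finitely built objects are
insufficient over a commutative ring of each cardinality
$\geq\aleph_\omega$ (theorem \ref{thm:sharp}).

The relation to earlier work is as follows.

First, Nicol\'as and Saor\'{\i}n \cite{NS1} extended J\o rgensen's
theorem, and with it K\"onig's \cite{Konig}, to DG categories and to a
wide class of triangulated categories. In \cite{NS2} they studied when
derived tensor functors are full embeddings. The closest predecessor
of the tests given here is \cite[sec.\ 2]{NS1}, where compactness is
reduced to families of suspensions for superperfect objects. But
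superperfectness is itself a condition on all families in the category.

Secondly, for modules the reduction to countable families is classical,
see \cite{Rentschler}. It rests on the fact that a homomorphism to a
direct sum vanishes when its components do. This is false in $\D(R)$,
and the obvious argument then breaks down at measurable cardinals. I
shall get past them without any set theoretic hypothesis. The
ultrafilter which appears is familiar from \L o\'s's work on slender
groups, and the way it is used is modelled on the vanishing of the
cohomology of ordinals at large cardinals, see Bergfalk and
Lambie-Hanson \cite{BLH}.

Thirdly, for $C=0$ the criterion of \cite{Jor} amounts to Keller's
theorem \cite[thm.\ 4.3]{Keller} for DGAs. So the compactness
hypothesis of that theorem is weakened too.

Finally, the towers of phantoms and ghosts are Christensen's
\cite{Christensen}. The vanishing of Ext behind the counterexample at
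$\aleph_\omega$ is of a kind known from the cohomology of uncountable
locally finite groups, see \cite{Holt}. Zhang \cite{Zhang} has recently
applied such vanishing to Gorenstein projective modules.

Section \ref{sec:countable} treats countable families and section
\ref{sec:phantoms} treats finitely built objects. Section
\ref{sec:boole} prepares the counterexample. Section
\ref{sec:recollement} proves the main result and its optimality.

\section{A countability result}
\label{sec:countable}

Throughout, $R$ is a DGA. I write $\Hom$ for morphisms in $\D(R)$,
$\Hom_R$ for the Hom complex, and $\HH$ for total cohomology.

\begin{Definition}
Let $X$ and $Z$ be in $\D(R)$. The smallest thick subcategory
containing $Z$ is $\thick(Z)$, and its objects are called finitely
built from $Z$. The smallest localizing subcategory containing $Z$ is
$\langle Z\rangle$. The objects $Y$ with $\Hom(\Sigma^\ell Z,Y)=0$ for
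all $\ell$ form $Z^\perp$.

I call $X$ \emph{$Z$-compact} if $\Hom(X,-)$ respects set indexed
coproducts of objects in $\langle Z\rangle$. Self-compactness is the
case $Z=X$ and compactness is the case $Z=R$.
\hfill $\Box$
\end{Definition}

Given $f:X\to\bigoplus_{i\in I}Y_i$ and $J\subseteq I$, let $f_J$ be
the composite of $f$ with the projection to $\bigoplus_{i\in J}Y_i$.
The $f_{\{i\}}$ are the components of $f$. The canonical map
$\bigoplus\Hom(X,Y_i)\to\Hom(X,\bigoplus Y_i)$ is always injective, and
its image consists of the morphisms which factor through a finite
subcoproduct.

\begin{Lemma}
\label{lem:tails}
Suppose that $f:X\to\bigoplus_{n\geq0}Y_n$ factors through no finite
subcoproduct, and set $T_m=\bigoplus_{n\geq m}Y_n$. Then there is a
morphism $g:X\to\bigoplus_{m\geq0}T_m$ all of whose components are
non-zero. In particular, $\Hom(X,\bigoplus_m T_m)$ is uncountable.
\end{Lemma}

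\begin{proof}
Let $\Delta:\bigoplus_nY_n\to\bigoplus_mT_m$ be given on $Y_n$ by the
sum of the inclusions into $T_0,\ldots,T_n$. The $m$th component of
$g=\Delta f$ is $f_{\{m,m+1,\ldots\}}\neq0$. Composing $g$ with the
idempotents of $\bigoplus_mT_m$ given by the subsets of the index set
produces $2^{\aleph_0}$ different morphisms.
\end{proof}

\begin{Setup}
\label{set:holim}
Let $\lambda$ be an infinite cardinal and $(M_\alpha)_{\alpha<\lambda}$
an inverse system of complexes, with transition maps written
$x\mapsto x|_\alpha$. Put
$K^n=\prod_{\alpha_0<\cdots<\alpha_n}M_{\alpha_0}$ and define
$\delta:K^n\to K^{n+1}$ by
\begin{align*}
(\delta c)(\alpha_0,\ldots,\alpha_{n+1})
={}&c(\alpha_1,\ldots,\alpha_{n+1})|_{\alpha_0}\\
&+\sum_{j=1}^{n+1}(-1)^j
c(\alpha_0,\ldots,\widehat{\alpha_j},\ldots,\alpha_{n+1}).
\end{align*}
Let $\holim M_\alpha$ be the product total complex of $K^\bullet$.

This construction is exact and commutes with products. On systems of DG
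$R$-modules it gives a DG $R$-module and commutes with $\Hom_R(X,-)$.
It also preserves quasi-isomorphisms. Indeed, this is clear for the
quotients of the total complex formed by $K^0,\ldots,K^N$, and $\holim$
is the limit of the tower of surjections between these quotients.
\hfill $\Box$
\end{Setup}

\begin{Lemma}
\label{lem:ultra}
Suppose that $\lambda$ carries a countably complete ultrafilter $\cU$
whose members all have cardinality $\lambda$. For each family
$(A_i)_{i<\lambda}$ of complexes of abelian groups, the projections
induce a quasi-isomorphism
\[
\bigoplus_{i<\lambda}A_i\longrightarrow
\holim_{\alpha<\lambda}\;\bigoplus_{i<\alpha}A_i .
\]
\end{Lemma}

\begin{proof}
I can replace $A_i$ by $\bigoplus_qA_i^{(q)}$, where $A_i^{(q)}$ is a
free resolution of $\HH^q(A_i)$ placed in degrees $q-1$ and $q$. Only
two values of $q$ contribute to each degree, so on both sides the sum
over $q$ is a product and can be taken outside. By exactness of
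$\holim$, it is therefore enough to consider free abelian groups $A_i$
placed in degree $0$. Writing $A=\bigoplus_{i<\lambda}A_i$, I must show
that
\begin{equation}
\label{equ:roos}
0\to A\stackrel{\delta}{\to}K^0\stackrel{\delta}{\to}K^1\to\cdots
\end{equation}
is exact, where $(\delta x)(\alpha)=x|_\alpha$.

Choose bases of the $A_i$; their union is a basis of $A$. Let
$(v_\beta)$ be a family in $A$ indexed by a final segment of $\lambda$.
Note that final segments belong to $\cU$. By countable completeness,
each coordinate of $v_\beta$ is constant on a member of $\cU$, and so
is the number $N$ of non-zero coordinates of $v_\beta$. As $\cU$ is a
filter, at most $N$ of the constant values of the coordinates are
non-zero. So these values define an element $\lim_\beta v_\beta$ of
$A$. This limit is additive, sends an eventually constant family to its
value, preserves the subgroups $\bigoplus_{i<\alpha}A_i$, and commutes
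with the projections to them.

For $c\in K^n$ set
\[
(sc)(\alpha_0,\ldots,\alpha_{n-1})
=(-1)^n\lim_\beta c(\alpha_0,\ldots,\alpha_{n-1},\beta),
\]
which for $n=0$ means $sc=\lim_\beta c(\beta)\in A$. Put
$\alpha_{n+1}=\beta$ in the formula for $\delta c$ and take the limit.
The last term contributes $c$ and the others contribute $-\delta sc$,
so $s\delta c=c-\delta sc$. Also $s\delta x=x$ for $x\in A$. Hence $s$
contracts \eqref{equ:roos}.
\end{proof}

\begin{Theorem}
\label{thm:ctbl}
Let $X$ and $Z$ be in $\D(R)$. Suppose that each morphism
$X\to\bigoplus_{n\geq0}Y_n$ with $Y_n\in\langle Z\rangle$ has only
finitely many non-zero components. Then $X$ is $Z$-compact.

In particular, $X$ is compact if $\Hom(X,-)$ respects countable
coproducts.
\end{Theorem}

\begin{proof}
By lemma \ref{lem:tails}, $\Hom(X,-)$ respects countable coproducts in
$\langle Z\rangle$. Suppose that the theorem fails. Let $\lambda$ be
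the least cardinal for which there are $Y_i\in\langle Z\rangle$ and a
morphism $f:X\to\bigoplus_{i<\lambda}Y_i$ which factors through no
finite subcoproduct. Only finitely many components of $f$ are non-zero,
as one sees by projecting to countable subcoproducts. Subtracting them,
I can assume that $f\neq0$ and that all its components vanish.

Let $\cI$ consist of the subsets $J\subseteq\lambda$ with $f_J=0$. It
is closed under subsets, does not contain $\lambda$, and by minimality
it contains each set of cardinality less than $\lambda$. Let
$J_0,J_1,\ldots$ be pairwise disjoint subsets. The countable case,
applied to the objects $\bigoplus_{i\in J_n}Y_i$, shows that almost all
$f_{J_n}$ vanish and that their sum is $f_{\bigcup J_n}$. Hence $\cI$
is closed under countable unions, and there is no infinite disjoint
family of sets outside $\cI$.

It follows that some $\Lambda\notin\cI$ is not the disjoint union of
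two sets outside $\cI$, since repeated splitting would otherwise give
such a family. The subsets of $\Lambda$ which are not in $\cI$ form a
countably complete ultrafilter on $\Lambda$, and they all have
cardinality $\lambda$. Choosing a bijection between $\Lambda$ and
$\lambda$ shows that lemma \ref{lem:ultra} applies to $\lambda$.

Take $X$ to be K-projective and consider the commutative square
\[
\xymatrix@C=2.5ex{
\displaystyle\bigoplus_{i<\lambda}\Hom_R(X,Y_i) \ar[r]\ar[d] &
\displaystyle\Hom_R\Big(X,\bigoplus_{i<\lambda}Y_i\Big) \ar[d]\\
\displaystyle\holim_{\alpha<\lambda}\bigoplus_{i<\alpha}\Hom_R(X,Y_i)\ar[r] &
\displaystyle\holim_{\alpha<\lambda}
\Hom_R\Big(X,\bigoplus_{i<\alpha}Y_i\Big).
}
\]
The left-hand arrow is a quasi-isomorphism by lemma \ref{lem:ultra}. So
is the right-hand arrow, since it is $\Hom_R(X,-)$ applied to the
quasi-isomorphism of DG $R$-modules which the lemma gives for the
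$Y_i$. The lower arrow is a quasi-isomorphism by minimality of
$\lambda$ and setup \ref{set:holim}. Hence so is the upper arrow,
contradicting the existence of $f$.
\end{proof}

\section{Phantoms and ghosts}
\label{sec:phantoms}

\begin{Definition}
A morphism $f$ in the derived category of a DGA is a \emph{phantom} if
it induces zero on morphisms from each compact object, and a
\emph{ghost} if $\HH(f)=0$. Each phantom is a ghost.

Let $X$ and $Z$ be in $\D(R)$. I call $X$ \emph{phantom bounded on
$\langle Z\rangle$} if there is $n\geq1$ such that $\Hom(X,f)=0$
whenever $f$ is a composite $Y_0\to\cdots\to Y_n$ of phantoms of
$\D(R)$ between objects $Y_m\in\langle Z\rangle$. \emph{Ghost bounded}
is defined in the same way.
\hfill $\Box$
\end{Definition}

\begin{Remark}
\label{rmk:ghost}
Let $H'\to H\to H''$ be an exact sequence of functors to abelian
groups. If $H''(f)=0$ and $H'(g)=0$, then a diagram chase gives
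$H(gf)=0$.

Let $\cK_n$ be the class of objects $X$ for which $\Hom(X,-)$
annihilates all composites of $n$ phantoms in $\D(R)$. It is closed
under suspensions, coproducts and retracts, and $\cK_1$ contains the
compact objects. By the above, an extension of an object of $\cK_m$ by
an object of $\cK_n$ is in $\cK_{m+n}$. The same holds for ghosts, with
$R$ in place of the compact objects.
\hfill $\Box$
\end{Remark}

\begin{Proposition}
\label{pro:auto}
An object $X$ is phantom bounded on $\D(R)$, and hence on each
$\langle Z\rangle$, in each of the following cases.
\begin{enumerate}
\item $X$ is the homotopy colimit of a sequence of compact objects.
\item $R$ is a left artinian ring.
\item $R$ is a ring of finite left global dimension.
\item $|\HH(R)|<\aleph_\omega$.
\end{enumerate}
In case {\rm (iii)}, $X$ is even ghost bounded.
\end{Proposition}

\begin{proof}
(i) The triangle defining the homotopy colimit shows $X\in\cK_2$.

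(ii) Let $J$ be the radical, with $J^\ell=0$. The quotients of the
filtration $(J^mX)$ are complexes of semisimple modules, so they are
isomorphic in $\D(R)$ to coproducts of suspensions of simple modules.
A simple module has a resolution by finitely generated projectives, so
it falls under (i). Hence $X\in\cK_{2\ell}$.

(iii) Let $d$ be the global dimension. The subcomplex of cycles of $X$
and the quotient by it have zero differential. So each is a
$(d+1)$-fold extension of coproducts of suspensions of projective
modules. Hence $\Hom(X,-)$ annihilates composites of $2d+2$ ghosts.

(iv) Suppose $|\HH(R)|\leq\aleph_n$. Then a skeleton $\mathsf C$ of the
category of compact objects has at most $\aleph_n$ morphisms. The
restriction $yY$ of $\Hom(-,Y)$ to $\mathsf C$ is a flat functor for
each $Y$, see the introduction of \cite{CKN}. I use the following
result, see \cite{GJ} and \cite{Simson}: a flat functor on a
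preadditive category with at most $\aleph_n$ morphisms has projective
dimension at most $n+1$.

Starting with $X_0=X$, choose triangles $A_m\to X_m\to X_{m+1}\to$
where $A_m$ is a coproduct of compact objects and $yA_m\to yX_m$ is
surjective. Then $yA_m$ is projective and the kernel is
$y\Sigma^{-1}X_{m+1}$. So $yX_{n+1}$ is projective, hence a retract of
$yA_{n+1}$. Now $y$ is fully faithful on coproducts of compact objects
and reflects isomorphisms, and idempotents split in $\D(R)$. Therefore
$X_{n+1}$ is a retract of $A_{n+1}$ and lies in $\cK_1$. The triangles
give $X\in\cK_{n+2}$.
\end{proof}

\begin{Setup}
\label{set:F}
Let $Z$ be a K-projective left DG $R$-module with endomorphism DGA
$\cE$. There is an adjoint pair $(F,G)$ with
\[
F=-\LTensor_{\cE}Z:\D(\cE^{\opp})\to\D(R),\qquad G=\RHom_R(Z,-).
\]
The functor $F$ respects coproducts and sends $\cE$ to $Z$. So it takes
values in $\langle Z\rangle$ and sends compact objects into
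$\thick(Z)$.

If $Z$ is self-compact, then $F$ is a full embedding with essential
image $\langle Z\rangle$ by \cite[thm.\ 1.6]{Jor}. In that case the
counit embeds each $Y\in\D(R)$ in a distinguished triangle
\begin{equation}
\label{equ:cell}
Y'\to Y\to Y''\to\qquad\text{with}\quad
Y'\in\langle Z\rangle,\quad Y''\in Z^\perp.
\end{equation}

An arbitrary DG $R$-module will be called \emph{endocompact} if a
K-projective resolution $Z$ of it is compact in $\D(\cE)$.
\hfill $\Box$
\end{Setup}

\begin{Lemma}
\label{lem:F}
The functor $F$ sends phantoms to phantoms. If $Z$ is endocompact, then
there is $\ell$ such that $F$ sends composites of $\ell$ ghosts to
ghosts.
\end{Lemma}

\begin{proof}
Let $g:Y\to Y'$ be a phantom in $\D(\cE^{\opp})$, with $Y$ semi-free.
Then $Y$ is the directed union of semi-free DG submodules $P$ with
finite bases, and $FY$ is the direct limit of the $FP$. If $Q$ is
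compact in $\D(R)$, then $\Hom(Q,-)$ respects direct limits of DG
modules, since this holds for $Q=R$ and passes to $\thick(R)$. So each
morphism $Q\to FY$ factors through some $FP$. But $P$ is compact, so
$g$ vanishes on $P$. Hence $Fg$ is a phantom.

For the second claim, consider the left DG $\cE$-modules $N$ for which
there is $\ell$ such that $\HH(g\LTensor_{\cE}N)=0$ for all composites
$g$ of $\ell$ ghosts. They include $\cE$, and they form a thick
subcategory by remark \ref{rmk:ghost}. So they include $Z$.
\end{proof}

\begin{Theorem}
\label{thm:finite}
Consider the following conditions on a pair $(X,Z)$ in $\D(R)$.
\begin{itemize}
\item[(P)] $\Hom(X,-)$ respects coproducts of objects in $\thick(Z)$,
and $X$ is phantom bounded on $\langle Z\rangle$.
\item[(G)] $\Hom(X,-)$ respects coproducts of suspensions of $Z$, the
object $X$ is ghost bounded on $\langle Z\rangle$, and $Z$ is
endocompact.
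\end{itemize}
If $(Z,Z)$ satisfies {\rm (P)} or {\rm (G)}, then $Z$ is self-compact.
If $Z$ is self-compact and $(X,Z)$ satisfies {\rm (P)} or {\rm (G)},
then $X$ is $Z$-compact.
\end{Theorem}

\begin{proof}
Use setup \ref{set:F}. I claim that either condition on $(X,Z)$ implies
that $\Hom(X,F(-))$ respects coproducts.

In case (P), let $\cP$ be a skeleton of the compact objects of
$\D(\cE^{\opp})$. In case (G), let $\cP$ consist of the suspensions of
$\cE$. Call a morphism \emph{null} if it induces zero on morphisms from
each object of $\cP$. So null means phantom in the first case and ghost
in the second. Coproducts of null morphisms are null. By lemma
\ref{lem:F} and the boundedness of $X$, there is $n$ such that
$\Hom(X,Fg)=0$ for each composite $g$ of $n$ null morphisms.

Let $\cA_1$ be the class of coproducts of objects of $\cP$. Let
$\cA_{m+1}$ be the class of objects $A$ in triangles
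$A'\to A\to A''\to$ with $A'\in\cA_m$ and $A''\in\cA_1$. These classes
are closed under suspension. By assumption $\Hom(X,F(-))$ respects
coproducts of objects in $\cA_1$. By induction and the five lemma, it
respects coproducts of objects in each $\cA_m$.

Given $Y=Y_0$ in $\D(\cE^{\opp})$, let $Y_{m+1}$ be the cone of
$\bigoplus P\to Y_m$, where the coproduct is over all morphisms
$P\to Y_m$ with $P\in\cP$. Each $Y_m\to Y_{m+1}$ is null, and the
octahedral axiom gives a triangle $A\to Y\to Y_n\to$ with $A\in\cA_n$.
Do this for each member of a family $(Y^i)$ and take the coproduct of
the triangles. Since $\bigoplus Y^i\to\bigoplus Y^i_n$ is a composite
of $n$ null morphisms, each morphism $X\to\bigoplus FY^i$ lifts to
$\bigoplus FA^i$. The lift factors through a finite subcoproduct, hence
so does the given morphism. This proves the claim.

For $X=Z$ the claim says that $GF$ respects coproducts. The unit
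$Y\to GFY$ is an isomorphism for $Y=\cE$, hence for all $Y$. So $F$ is
a full embedding. Its essential image is then localizing and equals
$\langle Z\rangle$, and the claim shows that $Z$ is self-compact.

Finally, whenever $Z$ is self-compact the essential image of $F$ is
$\langle Z\rangle$, so the claim shows that $X$ is $Z$-compact.
\end{proof}

\section{A Boolean ring}
\label{sec:boole}

\begin{Setup}
Let $k$ be the field with two elements. For a set $I$, put
\[
A_I=k[\,e_i\mid i\in I\,]/(\,e_i^2-e_i\mid i\in I\,).
\]
This is a Boolean ring, with the square free monomials as a $k$-basis.
If $J\subseteq I$, then $A_I=A_J\otimes_kA_{I\setminus J}$. View $k$ as
an $A_I$-module on which each $e_i$ acts as zero.
\hfill $\Box$
\end{Setup}

The next lemma is the version for $A_I$ of the vanishing mentioned in
the introduction. I include a proof for completeness.

\begin{Lemma}
\label{lem:vanish}
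If $|I|\geq\aleph_n$, then $\Ext^q_{A_I}(k,P)=0$ for $q\leq n$ and each
projective $A_I$-module $P$.
\end{Lemma}

\begin{proof}
I can assume $P=A_I\otimes_kV$ for a vector space $V$. A non-zero
element of $P$ involves only finitely many variables, and it is not
annihilated by any other variable. This settles $n=0$.

Let $n\geq1$, and let $J$ run through the subsets of $I$ of cardinality
$\aleph_{n-1}$. Then $k$ is the direct limit of the modules
$A_I\otimes_{A_J}k$. Since $A_I$ is free over $A_J$, the spectral
sequence for Ext out of a direct limit, \cite[thm.\ 4.2]{Jensen}, reads
\[
{\varprojlim}^p\Ext^q_{A_J}(k,P)\Longrightarrow\Ext^{p+q}_{A_I}(k,P).
\]
By induction the terms with $q<n$ vanish. So $\Ext^q_{A_I}(k,P)=0$ for
$q<n$, and it remains to see that each $\xi\in\Ext^n_{A_I}(k,P)$
restricts to zero over each $A_J$.

Represent $\xi$ by a cocycle $c:A_I^{\otimes n}\to P$ on the bar
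resolution. After enlarging $J$ countably many times without changing
its cardinality, I can assume that $c$ maps $A_J^{\otimes n}$ into
$P_J=A_J\otimes_kV$. The restriction of $\xi$ is then $\iota_*\eta$,
where $\iota:P_J\to P$ is the inclusion and
$\eta\in\Ext^n_{A_J}(k,P_J)$.

Pick $i\in I\setminus J$. Since $e_i$ annihilates $k$, it annihilates
$\xi$, whence $(e_i\iota)_*\eta=0$. But $e_i\iota$ is a split
monomorphism of $A_J$-modules. So $\eta=0$.
\end{proof}

\begin{Proposition}
\label{pro:boole}
Let $R=A_I$ with $|I|\geq\aleph_\omega$, and let $B=R\oplus k$. Then
$B^\perp=0$, the functor $\Hom(B,-)$ respects coproducts of objects in
$\thick(B)$, and $B$ is endocompact. However, $B$ is not self-compact.
\end{Proposition}

\begin{proof}
Since $R$ is a summand of $B$, we have $B^\perp=0$ and
$\langle B\rangle=\D(R)$. For the same reason $B\cong\RHom_R(R,B)$ is a
retract of $\RHom_R(B,B)$ over the endomorphism DGA, so $B$ is
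endocompact. The module $k$ is not finitely presented, so $B$ is not
compact in $\langle B\rangle$.

The ring $R$ is von Neumann regular, so each compact object is a finite
sum of suspensions of projective modules. Hence a coproduct of compact
objects has the form $\bigoplus_q\Sigma^qP_q=\prod_q\Sigma^qP_q$ with
$P_q$ projective. By lemma \ref{lem:vanish} it lies in $k^\perp$. Also
$k\LTensor_Rk\cong k$, so $\RHom_R(k,W)\cong W$ for each complex $W$ of
$k$-vector spaces. In particular, $\thick(k)$ consists of finite sums
of suspensions of $k$.

Consider the objects $Y$ which admit a triangle $W\to Y\to Q\to$ with
$W\in\thick(k)$ and $Q$ compact. They form a triangulated subcategory,
since there are no non-zero morphisms from $\thick(k)$ to compact
objects. This subcategory contains $B$, so each object of $\thick(B)$
is a retract of such a $Y$. For a family of such objects,
\[
\textstyle
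\Hom(k,\bigoplus Y_j)\cong\Hom(k,\bigoplus W_j)
\cong\bigoplus\Hom(k,W_j)\cong\bigoplus\Hom(k,Y_j).
\]
As $\Hom(R,-)$ respects all coproducts, this completes the proof.
\end{proof}

\section{Recollement}
\label{sec:recollement}

A diagram \eqref{equ:rec} of triangulated functors is a recollement if
the following hold, see \cite[sec.\ 1.4]{BBD}. The triples
$(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, the functors
$i_*$, $j_!$, $j_*$ are full embeddings, $j^*i_*=0$, and the units and
counits give distinguished triangles
\[
i_*i^!Y\to Y\to j_*j^*Y\to\qquad\text{and}\qquad
j_!j^*Y\to Y\to i_*i^*Y\to .
\]

Given $B$ and $C$, I will refer to $(B,B)$, $(C,B)$ and $(C,C)$ as
\emph{the three pairs}. The following is a variant of an observation in
\cite[sec.\ 2]{NS1}.

\begin{Lemma}
\label{lem:pairs}
Suppose that \eqref{equ:orth} holds and that $X$ is $Z$-compact for
each of the three pairs $(X,Z)$. Then $C$ is compact.
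\end{Lemma}

\begin{proof}
Since $C$ is $B$-compact, $\langle B\rangle\cap C^\perp$ is localizing.
It contains $B$, so $\langle B\rangle\subseteq C^\perp$. Conversely, let
$Y\in C^\perp$ and take the triangle \eqref{equ:cell} for $Z=B$. Then
$Y''\in B^\perp\cap C^\perp=0$, so $Y\in\langle B\rangle$. Thus
$C^\perp=\langle B\rangle$ is closed under coproducts.

Now let $(Y_i)$ be any family, and take the triangles \eqref{equ:cell}
for $Z=C$. Since $\bigoplus Y_i''\in C^\perp$ and $C$ is self-compact,
\[
\textstyle
\Hom(C,\bigoplus Y_i)\cong\Hom(C,\bigoplus Y_i')
\cong\bigoplus\Hom(C,Y_i')\cong\bigoplus\Hom(C,Y_i).\qedhere
\]
\end{proof}

I can now prove the main result.

\begin{Theorem}
\label{thm:main}
For a DGA $R$ and left DG modules $B$ and $C$, the following conditions
are equivalent.
\begin{enumerate}
\item There are DGAs $S$ and $T$ and a recollement \eqref{equ:rec} with
$i_*(S)\cong B$ and $j_!(T)\cong C$.

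\smallskip
\item $B\in C^\perp$ and $B^\perp\cap C^\perp=0$. For each of the three
pairs $(X,Z)$, each morphism from $X$ to a countable coproduct of
objects in $\langle Z\rangle$ has only finitely many non-zero
components.

\smallskip
\item $B\in C^\perp$ and $B^\perp\cap C^\perp=0$. For each of the three
pairs $(X,Z)$, the functor $\Hom(X,-)$ respects coproducts of objects
finitely built from $Z$, and $X$ is phantom bounded on
$\langle Z\rangle$.

\smallskip
\item $B\in C^\perp$ and $B^\perp\cap C^\perp=0$, and $C$ is compact.
The functor $\Hom(B,-)$ respects coproducts of suspensions of $B$, and
$B$ is endocompact and ghost bounded on $\langle B\rangle$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \cite[thm.\ 3.4]{Jor}, condition (i) holds if and only if
\eqref{equ:orth} holds, $B$ is self-compact and $C$ is compact.

\smallskip
\noindent
(ii) $\Rightarrow$ (i)\hspace{1ex}
Theorem \ref{thm:ctbl} shows that $X$ is $Z$-compact for the three
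pairs. So $B$ is self-compact, and $C$ is compact by lemma
\ref{lem:pairs}.

\smallskip
\noindent
(iii) $\Rightarrow$ (i)\hspace{1ex}
By case (P) of theorem \ref{thm:finite}, first $B$ and $C$ are
self-compact, and then $C$ is $B$-compact. Lemma \ref{lem:pairs}
applies again.

\smallskip
\noindent
(iv) $\Rightarrow$ (i)\hspace{1ex}
By case (G) of theorem \ref{thm:finite}, $B$ is self-compact.

\smallskip
\noindent
(i) $\Rightarrow$ (ii), (iii), (iv)\hspace{1ex}
Since $B$ is self-compact and $C$ is compact, all the conditions on
coproducts hold, and $\Hom(C,-)$ annihilates phantoms. As phantoms are
ghosts, it remains to show that $B$ is ghost bounded on
$\langle B\rangle$ and endocompact.

The functor $i_*$ is a left-adjoint and so respects coproducts. Hence
its essential image contains $\langle B\rangle$, and $i^*R$ is compact
in $\D(S)$. Put $L=i_*i^*R$. For $Y$ in the essential image of $i_*$,
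the unit $R\to L$ induces natural isomorphisms
\begin{equation}
\label{equ:L}
\Hom(\Sigma^\ell L,Y)\cong\HH^{-\ell}(Y).
\end{equation}
In particular $(i^*R)^\perp=0$ in $\D(S)$. So $i^*R$ and $S$ are both
compact generators of $\D(S)$, and each is finitely built from the
other by \cite[lem.\ 2.2]{Neeman}. Therefore
\begin{equation}
\label{equ:thick}
\thick(L)=\thick(B).
\end{equation}

By \eqref{equ:L}, $L$ is ghost bounded on $\langle B\rangle$. The
objects with this property form a thick subcategory by remark
\ref{rmk:ghost}, so $B$ is one of them.

Finally, take $B$ to be K-projective with endomorphism DGA $\cE$. The
contravariant functor $\RHom_R(-,B)$ from $\D(R)$ to $\D(\cE)$ sends
$B$ to $\cE$. By \eqref{equ:thick} it sends $L$ to a compact object. By
\eqref{equ:L}, this object is isomorphic to $\RHom_R(R,B)\cong B$.
\end{proof}

\begin{Corollary}
\label{cor:main}
In theorem \ref{thm:main}, the following simplifications can be made.
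\begin{enumerate}
\item If $|\HH(R)|<\aleph_\omega$, or if $R$ is a ring which is left
artinian or has finite left global dimension, then phantom boundedness
can be omitted from condition {\rm (iii)}.
\item If $R$ is a ring of finite left global dimension, then ghost
boundedness can be omitted from condition {\rm (iv)}.
\item If $B$ and $C$ are homotopy colimits of sequences of compact
objects, then phantom boundedness can be omitted from condition
{\rm (iii)}, and only countable coproducts need be considered there.
\end{enumerate}
\end{Corollary}

\begin{proof}
All but the very last claim follow from proposition \ref{pro:auto}. If
$X$ is a countable coproduct of compact objects, then the map
\[
\textstyle
\varinjlim_J\Hom(X,\bigoplus_{i\in J}Y_i)\longrightarrow
\Hom(X,\bigoplus_{i\in I}Y_i)
\]
is bijective, where $J$ runs through the countable subsets of $I$. By
the five lemma it is also bijective if $X$ is the homotopy colimit of a
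sequence of compact objects. This gives the last claim.
\end{proof}

\begin{Example}
\label{exa:Z}
Let $R=\BZ$, and write $U=\BZ[\frac12]$ and $V=\BZ/(2)$. By
\cite[exa.\ 1.7 and 3.6]{Jor}, $U$ is self-compact but not compact, $V$
is compact, and $U^\perp\cap V^\perp=0$.

Put $B=U\oplus V$ and $C=0$. Then \eqref{equ:orth} holds, and $B$ is
ghost bounded by proposition \ref{pro:auto}. The functor
$\RHom_{\BZ}(U,-)$ is the identity on coproducts of suspensions of $U$.
It vanishes on coproducts of suspensions of $V$, because $2$ acts on
the result both invertibly and as zero. Hence $\Hom(B,-)$ respects
coproducts of suspensions of $B$. But there is no recollement, since
$C=0$ would force $i_*$ to be an equivalence and $B$ to be compact. So
finitely built objects cannot be replaced by suspensions in theorem
\ref{thm:main}(iii), and endocompactness cannot be omitted from (iv).

Next put $B=V$ and $C=U$. Then \eqref{equ:orth} holds and both objects
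are self-compact, but $C$ is not compact. So the pair $(C,B)$ cannot be
omitted from (ii) or (iii).
\hfill $\Box$
\end{Example}

\begin{Theorem}
\label{thm:sharp}
Let $\kappa$ be an infinite cardinal. Phantom boundedness can be
omitted from theorem \ref{thm:main}{\rm (iii)} for all DGAs with
$|\HH(R)|=\kappa$ if and only if $\kappa<\aleph_\omega$.

For each $\kappa\geq\aleph_\omega$ there is a counterexample in which
$R$ is a commutative ring and $B$ is a finitely generated module. It
also shows that ghost boundedness cannot be omitted from theorem
\ref{thm:main}{\rm (iv)}.
\end{Theorem}

\begin{proof}
For $\kappa<\aleph_\omega$ use corollary \ref{cor:main}. For
$\kappa\geq\aleph_\omega$ take $R=A_I$ with $|I|=\kappa$, so
$|R|=\kappa$, and put $B=R\oplus k$ and $C=0$. By proposition
\ref{pro:boole}, conditions (iii) and (iv) hold apart from the
boundedness of $B$. But (i) fails since $B$ is not self-compact.
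\end{proof}

In the countable case, preservation of coproducts can be removed from
the criterion altogether.

\begin{Theorem}
\label{thm:countable}
Suppose that $\HH(R)$ is countable. Then the conditions of theorem
\ref{thm:main} hold if and only if the following do.
\begin{enumerate}
\item $B\in C^\perp$ and $B^\perp\cap C^\perp=0$.
\item $\HH(B)$ and $\HH(C)$ are countable.
\item For each of the three pairs $(X,Z)$, the group $\Hom(X,Y)$ is
countable whenever $Y$ is a countable coproduct of objects finitely
built from $Z$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose that (i), (ii) and (iii) hold. The usual construction gives
semi-free resolutions of $B$ and $C$ with countable bases. These are
ascending unions of semi-free DG modules with finite bases, so $B$ and
$C$ are homotopy colimits of sequences of compact objects. By (iii) and
lemma \ref{lem:tails}, $\Hom(X,-)$ respects countable coproducts of
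objects in $\thick(Z)$ for the three pairs. Now use corollary
\ref{cor:main}(iii).

Conversely, suppose that the recollement exists, so (i) holds. As $C$
is compact, $\HH(C)$ is countable, and $\Hom(\Sigma^\ell C,Y)$ is
countable whenever $\HH(Y)$ is. The triangle $j_!j^*R\to R\to L\to$ has
its outer terms in $\langle C\rangle$ and $C^\perp$, and this
determines $L$. So $L$ is the homotopy colimit of the sequence
$R=R_0\to R_1\to\cdots$, where $R_{m+1}$ is the cone of
$\bigoplus\Sigma^\ell C\to R_m$ and the coproduct is over all $\ell$
and all morphisms $\Sigma^\ell C\to R_m$. By induction each $\HH(R_m)$
is countable, hence so is $\HH(L)$.

By \eqref{equ:thick}, each $Y\in\thick(B)$ has countable cohomology. By
\eqref{equ:L} and \eqref{equ:thick}, $\Hom(B,Y)$ is then countable.
This gives (ii). It also gives (iii), since $X$ is $Z$-compact for the
three pairs.
\end{proof}

\begin{Remark}
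One combination of the tests remains open. Corollary
\ref{cor:main}(iii) restricts simultaneously to countable families and
to finitely built objects, at the price of a hypothesis on $B$ and $C$.
Theorem \ref{thm:sharp} shows that some hypothesis is needed. I do not
know if phantom boundedness alone is enough.
\hfill $\Box$
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BBD} A.~A.~Beilinson, J.~Bernstein, and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BLH} J.~Bergfalk and C.~Lambie-Hanson, \emph{The cohomology of
the ordinals I: Basic theory and consistency results},
arXiv:1902.02736.

\bibitem{Christensen} J.~D.~Christensen, \emph{Ideals in triangulated
categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136}
(1998), 284--339.

\bibitem{CKN} J.~D.~Christensen, B.~Keller, and A.~Neeman,
\emph{Failure of Brown representability in derived categories},
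Topology \textbf{40} (2001), 1339--1361.

\bibitem{GJ} L.~Gruson and C.~U.~Jensen, \emph{Dimensions
cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, pp.\
234--294 in Lecture Notes in Math., vol.\ 867, Springer, 1981.

\bibitem{Holt} D.~F.~Holt, \emph{Uncountable locally finite groups have
one end}, Bull. London Math. Soc. \textbf{13} (1981), 557--560.

\bibitem{Jensen} C.~U.~Jensen, \emph{Les foncteurs d\'eriv\'es de
$\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture
Notes in Math., vol.\ 254, Springer, 1972.

\bibitem{Jor} P.~J\o rgensen, \emph{Recollement for Differential Graded
Algebras}, J. Algebra \textbf{299} (2006), 589--601. Numbering as in
the arXiv version.

\bibitem{Keller} B.~Keller, \emph{Deriving DG categories}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{Konig} S.~K\"onig, \emph{Tilting complexes, perpendicular
categories and recollements of derived module categories of rings},
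J. Pure Appl. Algebra \textbf{73} (1991), 211--232.

\bibitem{Neeman} A.~Neeman, \emph{The connection between the $K$-theory
localization theorem of Thomason, Trobaugh and Yao and the smashing
subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup.
(4) \textbf{25} (1992), 547--566.

\bibitem{NS1} P.~Nicol\'as and M.~Saor\'{\i}n, \emph{Parametrizing
recollement data for triangulated categories}, J. Algebra \textbf{322}
(2009), 1220--1250; arXiv:0801.0500.

\bibitem{NS2} P.~Nicol\'as and M.~Saor\'{\i}n, \emph{Generalized
tilting theory}, Appl. Categ. Structures \textbf{26} (2018), 309--368.

\bibitem{Rentschler} R.~Rentschler, \emph{Sur les modules $M$ tels que
$\Hom(M,-)$ commute avec les sommes directes}, C. R. Acad. Sci. Paris
S\'er. A \textbf{268} (1969), 930--933.

\bibitem{Simson} D.~Simson, \emph{On pure global dimension of locally
finitely presented Grothendieck categories}, Fund. Math. \textbf{96}
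(1977), 91--116.

\bibitem{Zhang} C.~Zhang, \emph{Commutative coherent rings with
$\mathcal{GP}\not\subseteq\mathcal{GF}$}, arXiv:2608.17748.

\end{thebibliography}

\end{document}
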